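# Constraints on Scalar Asymmetric Dark Matter from Superfluid and Cooling Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the neutron star constraint on scalar asymmetric dark matter (ADM) in two ways. First, we show that the energy loss of slow dark matter in β-stable matter is fixed by the equation of state. It remains efficient when the neutrons are superfluid and the protons superconducting, even if the dark matter has no coupling to leptons. The constraint therefore holds in paired cores, where thermalization was thought to fail. Second, a recycled pulsar stores dark matter while accretion keeps it hot and releases it in a burst when it cools. The burst sustains black holes that would evaporate under steady feeding. For the usual benchmark parameters of PSR J0437-4715 and a 1 Gyr accretion phase, the excluded range extends to 200 GeV, compared with 13 GeV in the original analysis and 37 GeV with steady feeding. At a dark matter density of $10^3\ {\rm GeV/cm^3}$, the limit at 1 TeV improves by two orders of magnitude, to $\sigma_n\lesssim4\times10^{-48}\ {\rm cm^2}$. These numbers are sensitive to the core temperature. We also estimate that the corrected energy loss reopens an excluded window above 10 TeV.

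## I. Introduction

Dark matter (DM) may owe its abundance to a particle–antiparticle asymmetry, as baryons do [1]. Such DM cannot annihilate today, so it builds up inside stars that capture it. In a neutron star it may collapse to a black hole and destroy the host [2].

The effect is strongest for scalars, which form a Bose-Einstein condensate (BEC). McDermott, Yu and Zurek [3] used it to exclude DM–neutron cross sections above $10^{-47}$–$10^{-45}\ {\rm cm^2}$ for masses between 5 MeV and 13 GeV. Kouvaris and Tinyakov obtained a similar result [4]. Later work refined the capture rate [5, 6] and the growth of the black hole [7], and exposed two limitations.

The first is thermalization. It is usually computed for a free Fermi gas [5, 8, 9], but the core of an old star is probably paired. Bertoni, Nelson and Reddy [8] found that DM does not thermalize with a neutron superfluid, and concluded that it must scatter on electrons instead. This leaves no bound on DM that couples only to nucleons.

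The second is Hawking radiation. Heavier DM makes lighter black holes, which survive only if fed with more DM. Existing analyses, including the most recent, equate the feeding rate to the capture rate [3, 10, 11]. Above about 10 TeV, Ref. [12] argued that the DM forms a succession of evaporating holes and cannot be constrained.

In this paper we remove the first limitation and weaken the second. One ingredient is known from nuclear astrophysics: protons couple neutrons to electrons, which damps the superfluid sound modes [13]. Collective effects in DM scattering have also been studied in other stellar media [14], and stellar cooling has been included in thermalization times [15]. To our knowledge, the thermalization rate in Eqs. (7)–(9) and the survival condition in Eq. (17) are new.

Sections II and III collect the collapse limit and the capture rate. Section IV treats thermalization and condensation, and Sec. V follows the black hole. We derive constraints in Sec. VI and conclude in Sec. VII.

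## II. Chandrasekhar Limit

A condensate of free scalars of mass $m$ has no equilibrium above the mass [16]

$$M_0=0.633\,\frac{M_{pl}^2}{m}=9.4\times10^{37}\ {\rm GeV}\left(\frac{\rm GeV}{m}\right).\tag{1}$$

As in Ref. [3], we neglect annihilation and self-interactions. The latter is a strong restriction, since even loop-induced repulsion can prevent collapse [17]. We also assume that there are no light dark states through which Hawking radiation could heat the DM.

## III. Capture of Dark Matter

We take a contact interaction $H_{\rm int}=g\,n_B({\bf x})$ between a DM particle at ${\bf x}$ and the baryon density. The cross section is $\sigma_n=g^2m_r^2/\pi$, where $m_r$ is the DM–nucleon reduced mass.

To compare with earlier bounds we use the mass capture rate of Ref. [3],

$$\mathcal C=2.3\times10^{36}\ \frac{\rm GeV}{\rm yr}\left(\frac{\rho_X}{10^3\ {\rm GeV/cm^3}}\right){\rm Min}\!\left[1,\frac{\sigma_n}{\sigma_{max}}\right]{\rm Min}\!\left[1,\frac{1.5\,m}{\rm GeV}\right],\tag{2}$$

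where $\rho_X$ is the ambient DM density and $\sigma_{max}=2.1\times10^{-45}\ {\rm cm^2}$. Capture transfers an energy of order MeV or more for $m\gtrsim5$ MeV, well above the expected neutron gap in the core.

Refined treatments lower $\mathcal C$ at given $\sigma_n$ [5, 6]. We state the survival conditions in terms of $\mathcal C$, so such corrections rescale the old and new condensate bounds alike.

## IV. Scalar Dark Matter in a Paired Core

### A. Density response

Let a weak potential $U$ with wave number $q$ and frequency $\omega$ act on all baryons, and define $\chi$ by $\delta n_B=-\chi U$. The golden rule gives the DM scattering rate

$$d\Gamma=\frac{d^3q}{(2\pi)^3}\,\frac{2g^2\,{\rm Im}\,\chi(q,\omega)}{1-e^{-\omega/T}},\tag{3}$$

where $\omega$ is the energy lost by the DM. Thermal DM is slow, so $\omega/q$ is much smaller than every Fermi velocity and sound speed. We need ${\rm Im}\,\chi$ to first order in $\omega/q$, for $q$ well below the Fermi momenta and well above the inverse mean free paths.

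The power absorbed per unit volume is $\frac12\omega\,{\rm Im}\,\chi\,|U|^2$. Fully gapped species absorb nothing below the pair-breaking threshold, and the DM is too slow to emit phonons. The power therefore goes into particle–hole pairs of the unpaired species.

Consider an unpaired species $a$ with Fermi momentum $k_a$, Fermi velocity $v_a$ and density of states $N_a=k_a^2/\pi^2v_a$. Its quasiparticles feel a total potential $\Phi_a$, which includes the Coulomb and nuclear fields induced by $U$. Landau damping absorbs the power [18]

$$P_a=\frac{\omega}{2}\,\frac{\pi N_a\,\omega}{2qv_a}\,|\Phi_a|^2 .$$

This expression already carries the small factor $\omega/q$, so $\Phi_a$ may be evaluated in the static limit. There it is isotropic on the Fermi surface, and $\delta n_a=-N_a\Phi_a$. Since also $\delta n_a=k_a^2\,\delta k_a/\pi^2$, we have $\Phi_a=-v_a\,\delta k_a$. Summing over species gives

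$${\rm Im}\,\chi=\frac{\omega}{2\pi q}\,m_{\rm eff}^2(q),\qquad m_{\rm eff}^2=\sum_{a\ {\rm unpaired}}\left(k_a\frac{\delta k_a}{U}\right)^2 .\tag{4}$$

Effective masses and Landau parameters have dropped out, and only the static shifts of the Fermi surfaces remain. For free neutrons $k\,\delta k=-m_nU$, which gives the familiar $m_{\rm eff}=m_n$.

Every term in Eq. (4) is non-negative, and leptons do not pair. Their contribution is thus a lower bound for any pairing pattern. Gap nodes and thermal quasiparticles only add absorption.

To compute that contribution, let $\chi_{ab}=\partial n_a/\partial\mu_b$ for $a,b\in\{n,p\}$. Pairing changes these susceptibilities only at relative order $(\Delta/E_F)^2$. Let $V$ be the induced electrostatic energy of a proton. Static equilibrium requires

$$\delta\mu_n=-U,\qquad\delta\mu_p=-U-V,\qquad\delta\mu_e=\delta\mu_\mu=V .$$

With $N_L=\mu_e(k_e+k_\mu)/\pi^2$ and $e^2=4\pi\alpha$, Poisson's equation is

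$$\frac{q^2}{e^2}V=\delta n_p-N_LV=-(\chi_{np}+\chi_{pp})U-(\chi_{pp}+N_L)V .\tag{5}$$

Its solution is

$$V=-\frac{y\,U}{1+q^2/\kappa^2},\qquad y=\frac{\chi_{np}+\chi_{pp}}{\chi_{pp}+N_L},\qquad\kappa^2=e^2(\chi_{pp}+N_L).\tag{6}$$

At $q=0$ the perturbation preserves both neutrality and β equilibrium. Hence $y=d\mu_e/d\mu_n$ along the equation of state of the star. Each lepton species has $k\,\delta k=\mu_eV$, so with electrons and muons present

$$\boxed{\,m_{\rm eff}(q)\ \ge\ \frac{m_L}{1+q^2/\kappa^2},\qquad m_L=\sqrt2\,\mu_e\left|\frac{d\mu_e}{d\mu_n}\right|\,}\tag{7}$$

with equality in a cold, fully gapped core. Physically, the DM displaces the nucleon condensates, the leptons follow to keep the matter neutral, and their motion is damped.

As a check, the same equations give

$$\chi=\sum_{a,b}\chi_{ab}-\frac{(\chi_{np}+\chi_{pp})^2}{\chi_{pp}+N_L+q^2/e^2}.$$

Adding the Lindhard term $i\mu_e^2\omega/2\pi q$ to $N_L$ for each lepton and expanding reproduces Eqs. (4) and (7).

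For numerical values we use the nuclear energy per baryon of Ref. [19],

$$\frac EA=15.8\ {\rm MeV}\;\frac{u(u-2.2)}{1+0.2u}+32\ {\rm MeV}\;u^{0.6}(1-2x)^2,$$

where $u=n_B/0.16\ {\rm fm^{-3}}$ and $x$ is the proton fraction. At $u=3$, β equilibrium gives $x=0.107$ and $\mu_e=194$ MeV. The $nn$, $np$ and $pp$ second derivatives of the energy density are 781, 427 and 1105 MeV fm³. Inverting this matrix gives

$$(\chi_{nn},\ \chi_{np},\ \chi_{pp},\ N_L)=(16.2,\ -6.28,\ 11.5,\ 9.17)\times10^{-4}\ {\rm MeV^{-1}fm^{-3}} .$$

It follows that $y=0.25$, $\kappa=38$ MeV and $m_L=69$ MeV, which we adopt. At $u=2$ and $u=4$ one finds $m_L=93$ and 59 MeV.

Unpaired neutrons and protons would add $(190\ {\rm MeV})^2$ and $(77\ {\rm MeV})^2$ to $m_{\rm eff}^2(0)$. Nuclear interactions therefore reduce the free-gas rate by a factor of about 20, and complete pairing costs only a further factor of 10.

For unequal couplings, the numerator of $y$ becomes $\chi_{np}+(g_p/g_n)\chi_{pp}$. A coupling to neutrons alone gives $|y|=0.30$. The effect cancels only near the tuned value $g_p/g_n\simeq0.55$.

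### B. Thermalization

A particle with momentum $k$ and energy $E\gg T$ loses $\omega=({\bf k}\cdot{\bf q}-q^2/2)/m$ in each collision. We multiply Eq. (3) by $\omega$ and integrate over $\omega>0$, using

$$\int_{q/2k}^1d\cos\theta\;\omega^2=\frac{k^2q^2}{3m^2}\left(1-\frac q{2k}\right)^3 .$$

The result is

$$\frac{dE}{dt}=-2\gamma E,\qquad\gamma=\frac{\sigma_n}{12\pi^2m\,m_r^2}\int_0^{2k}dq\;q^3\,m_{\rm eff}^2(q)\left(1-\frac q{2k}\right)^3 .\tag{8}$$

The rate $\gamma$ grows with $k$, and faster particles can also break pairs and emit phonons. The last stage of cooling therefore sets the time scale.

For $k\ll\kappa$ the integral in a paired core equals $4m_L^2k^4/35$. Following the convention of Refs. [8, 9], we integrate down to $E=3T/2$ and obtain

$$t_{th}=\frac{35\pi^2m_r^2}{12\,\sigma_nm_L^2\,mT^2}\simeq5.8\times10^3\ {\rm yr}\;\frac{m\cdot{\rm GeV}}{(m+m_n)^2}\left(\frac{10^{-45}\ {\rm cm^2}}{\sigma_n}\right)\left(\frac{10^6\ {\rm K}}{T}\right)^2 .\tag{9}$$

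The replacement $m_L\to m_n$ recovers the free-gas result of those papers. Screening lengthens the final stage by at most $(1+12mT/\kappa^2)^2$, which is below 7 for $m\le1$ TeV and $T=2.1\times10^6$ K.

For $k\gg\kappa$ we keep only $q<3\kappa$, where the long-wavelength response is still adequate. The integral is then $\frac12(\ln10-0.9)\,m_L^2\kappa^4$, so heavy DM feels a constant drag

$$\gamma\gtrsim7\times10^{-11}\ {\rm GeV^4}\;\frac{\sigma_n}{m}.\tag{10}$$

### C. Bose-Einstein condensation

Near the center, DM moves in a harmonic well of frequency $\Omega$, with $\Omega^2=4\pi G(\rho+3P)/3$. The excited states hold at most [20]

$$N_c(T)=\zeta(3)\left(\frac T\Omega\right)^3=3.2\times10^{39}\left(\frac{T}{2.1\times10^6\ {\rm K}}\right)^3\tag{11}$$

particles, where we take $\rho+3P=1.4\times10^{15}\ {\rm g/cm^3}$.

We make the standard assumption that thermalized particles in excess of $N_c$ join the condensate [3, 4, 10]. While the thermal cloud is saturated, mass then enters the condensate at the rate

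$$F=\mathcal C-m\,\frac{dN_c}{dt}.\tag{12}$$

This requires $t_{th}$ to be short compared with the cooling time, which we check in Sec. VI. The second term is absent from earlier analyses. We will see that it can exceed the first by orders of magnitude.

## V. Hawking Radiation and the Fate of the Star

We assume, as in Refs. [3, 10], that a black hole absorbs whatever is supplied to the condensate. Its mass obeys

$$\frac{dM}{dt}=F+B(M)-H(M),\tag{13}$$

where $B\ge0$ is baryon accretion and $H$ is the Hawking rate. With quantum absorption taken into account, $B$ exceeds $H$ above $M_{crit}=9\times10^{37}$ GeV. A hole of twice this mass consumes the star in about $10^8$ yr or less [7]. By Eq. (1), feeding is needed for $m\gtrsim1$ GeV.

Emission of all standard model species gives $H(M)\le4.3\times10^{-3}M_{pl}^4/M^2$ [21], which we write as

$$H(M)\le H_0\frac{M_0^2}{M^2},\qquad H_0=5.1\times10^{29}\ \frac{\rm GeV}{\rm yr}\left(\frac m{\rm GeV}\right)^2 .\tag{14}$$

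For $m\gtrsim6$ GeV this is within a factor of two of the true rate at birth, and $B(M_0)$ is negligible.

### A. Black hole fed at constant temperature

At fixed temperature $F=\mathcal C$. A star of age $t$ is destroyed if

$$\mathcal Ct>mN_c+M_0\quad\text{and, for } M_0<M_{crit},\quad\mathcal C>H_0 .\tag{15}$$

This is the criterion we set out to improve. For $\rho_X=0.3\ {\rm GeV/cm^3}$ it excludes nothing above 37 GeV.

Many analyses use the coefficient $1/15360\pi$ in the Hawking rate, which is about 200 times too small for holes this hot. Their curves consequently extend to higher masses. The tentative region above 13 GeV in Ref. [3] rests on a smaller rate still. All our comparisons use Eq. (14) for both criteria.

### B. Black hole fed by a cooling cloud

A millisecond pulsar is spun up by accretion over a long time $t_h$, during which reactions in the crust keep its core hot [22]. Suppose that the DM cloud stays unsaturated in this phase and that no hole is present. When accretion ends, the cloud holds a mass of at least $\mathcal Ct_h$.

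The degenerate core then has heat capacity at most $cT$, with $c$ constant. Suppose that any residual heating is no larger than the luminosity $L_f=L(T_f)$ at some temperature $T_f$. Envelope models give $L\propto T^{2.2}$ [3], and we need only $L\ge L_f(T/T_f)^2$ for $T\ge T_f$. Define

$$z=T/T_f,\qquad\tau=cT_f^2/2L_f .$$

Energy balance gives $2\tau z\dot z\le-(z^2-1)$ for $z\ge1$. In this range $3z(z+1)\ge2(z^2+z+1)$, so

$$-\frac{dz^3}{dt}\ge\frac{3z(z^2-1)}{2\tau}\ge\frac{z^3-1}{\tau}.$$

Writing $N_f=N_c(T_f)$, we have

$$-\frac{dN_c}{dt}\ge\frac{N_c-N_f}{\tau}.\tag{16}$$

We now show that, for $M_0\le M_{crit}$, the star is destroyed whenever

$$\boxed{\,\mathcal C\,t_h\ \ge\ mN_f+1.1\,\tau H_0+4M_{crit}\,}\tag{17}$$

By Eq. (16), $N_c$ falls toward $N_f$. Since $\mathcal Ct_h>mN_f$, the cloud saturates at a finite time. Let $D$ be the mass it has given up since then, so that $mN_c\ge\mathcal Ct_h-D$. Equations (12), (16) and (17) imply

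$$F\ge\frac{\mathcal Ct_h-D-mN_f}{\tau}\ge1.1\,H_0\qquad\text{while } D\le4M_{crit}.\tag{18}$$

In particular $F>0$, so the cloud remains saturated.

A hole of mass $M_0$ has formed by the time $D=M_0$. Dropping $B$ and dividing Eq. (13) by $F=dD/dt$ gives

$$\frac{dM}{dD}\ge1-\frac{a^2}{M^2},\qquad a=\frac{M_0}{\sqrt{1.1}} .$$

The right side is positive at birth and increases with $M$. The hole therefore reaches $2M_{crit}$ when

$$D\le M_0+\int_{M_0}^{2M_{crit}}\frac{M^2\,dM}{M^2-a^2}\le2M_{crit}+\frac a2\ln\frac{M_0+a}{M_0-a}<2M_{crit}+1.8\,M_0 .\tag{19}$$

This is below $4M_{crit}$, so Eq. (18) holds throughout. From then on baryon accretion alone destroys the star, whatever its later temperature. This establishes Eq. (17).

The condition is close to optimal. Suppose that Eq. (16) is an equality and that the cloud saturates with mass $M_1$, which is approximately $\mathcal Ct_h$ for $t_h\gg\tau$. The flux then peaks at $\mathcal C+(M_1-mN_f)/\tau$. If this is below $H(M_0)-B(M_0)$, every hole shrinks from birth.

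Compared with Eq. (15), the required capture rate is smaller by a factor of up to about $t_h/\tau$. The energy radiated during the growth is at most a few $M_{crit}$, or $\lesssim10^{36}$ erg. It is negligible beside the thermal energy of the core, which exceeds $10^{41}$ erg for our benchmark.

### C. Black hole fed by a self-gravitating cloud

At $T=2.1\times10^6$ K and $m\gtrsim5$ TeV, the cloud becomes self-gravitating before it saturates. This happens at the mass [3]

$$M_{self}=4.6\times10^{42}\ {\rm GeV}\left(\frac{10\ {\rm TeV}}{m}\right)^{3/2}.$$

Kouvaris and Tinyakov [12] model the collapse as a uniform sphere of radius $r$ that passes mass to a central condensate. Each particle has kinetic energy $GM_{self}m/2r$, and moving a mass $\delta M$ to the center releases $GM_{self}\delta M/2r$. Equating the release to the loss in Eq. (8) gives

$$F=\xi\,\gamma M_{self},\qquad\xi=2 .\tag{20}$$

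Their collision rate corresponds to a drag $\gamma$ proportional to the square of the small DM velocity, and they find $F$ too low to sustain a hole. Equation (10) shows that the drag is instead constant, even in a paired core.

Because $M_{self}\gg M_{crit}$ in the range of interest, the argument of Eq. (19) applies whenever $F\ge1.1H_0$. We have not solved the collapse itself, so $\xi$ is uncertain. This subsection is an estimate within the model of Ref. [12], and the results of Secs. IV and V B do not depend on it.

## VI. Observational Constraints

### A. Constraints with a saturated cloud

For PSR J0437-4715 we use the parameters of Ref. [3]: $\rho_X=0.3\ {\rm GeV/cm^3}$, age $6.7\times10^9$ yr, surface temperature $1.2\times10^5$ K and core temperature $T_f=2.1\times10^6$ K.

These give $L_f\simeq1.7\times10^{29}$ erg/s. A generous unpaired heat capacity, $c=3\times10^{30}\ {\rm erg/K^2}$, then gives $\tau\simeq1.3\times10^6$ yr, and pairing shortens this. We take $\tau=2\times10^6$ yr.

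Binary models that end with orbital periods of 2.3 and 2.8 days accrete for 2.6 and 1.8 Gyr [23]. Wider systems accrete for less time, and for the 5.7 day orbit of this pulsar we adopt $t_h=1$ Gyr.

We must check that the cloud stays unsaturated during accretion. If $\mathcal C>H_0$, Eq. (15) already applies. Otherwise the stored mass is below about $H_0t_h$. For $m\le1$ TeV this is less than $mN_c$ at $2\times10^7$ K, a modest temperature for an accreting core [22].

Survival of the pulsar requires Eq. (17) to fail. Dropping the small last term, we find

$$\sigma_n\lesssim9.8\times10^{-48}\ {\rm cm^2}\left(\frac m{\rm GeV}\right)\left(1+\frac m{2.8\ {\rm TeV}}\right)\left(\frac{0.3\ {\rm GeV/cm^3}}{\rho_X}\right),\tag{21}$$

provided the right side is below $\sigma_{max}$. This is stronger than Eq. (15) above 6 GeV, and at the local density it reaches 200 GeV.

Table I compares the two criteria. It also shows the same star at $\rho_X=10^3\ {\rm GeV/cm^3}$, a benchmark used in Refs. [3, 11].

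**Table I.** Upper limits on $\sigma_n$ in cm². The earlier criterion is Eq. (15), previously justified only for unpaired matter. Our limits hold with or without pairing. The last column is Eq. (9), evaluated at our limit.

| $\rho_X$ (GeV/cm³) | $m$ (GeV) | Earlier criterion | This work | $t_{th}$ (yr) |
|---|---|---|---|---|
| 0.3 | 0.01 | $2.9\times10^{-46}$ | same | 50 |
| 0.3 | 0.1 | $3.8\times10^{-48}$ | same | $3\times10^4$ |
| 0.3 | 1 | $1.5\times10^{-48}$ | same | $2\times10^5$ |
| 0.3 | 10 | $1.6\times10^{-46}$ | $9.9\times10^{-47}$ | $1\times10^3$ |
| 0.3 | 30 | $1.4\times10^{-45}$ | $3.0\times10^{-46}$ | 140 |
| 0.3 | 100 | none | $1.0\times10^{-45}$ | 13 |
| 0.3 | 200 | none | $2.1\times10^{-45}$ | 3 |
| $10^3$ | 100 | $4.7\times10^{-48}$ | $3.0\times10^{-49}$ | $4\times10^4$ |
| $10^3$ | 300 | $4.2\times10^{-47}$ | $9.8\times10^{-49}$ | $4\times10^3$ |
| $10^3$ | 1000 | $4.7\times10^{-46}$ | $4.0\times10^{-48}$ | 330 |

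In the first three rows, $t_{th}$ is more than $10^4$ times shorter than the age of the star. These bounds would survive pairing even if $m_L$ were 30 times smaller than our value. In the other rows $t_{th}\ll\tau$, as Eq. (12) requires.

### B. Constraints with a self-gravitating cloud

For the same pulsar, we require $\mathcal Ct>M_{self}$ and $F\gtrsim H_0$, with $\gamma$ from Eq. (10). The estimated excluded region is

$$\sigma_n\gtrsim{\rm Max}\left[2.1\times10^{-45}\left(\frac{10\ {\rm TeV}}m\right)^{3/2},\ \frac{4\times10^{-46}}{\xi}\left(\frac m{100\ {\rm TeV}}\right)^{9/2}\right]{\rm cm^2}\tag{22}$$

for $m\gtrsim10$ TeV. With $\xi=2$ the strongest limit is $9\times10^{-47}\ {\rm cm^2}$, at 80 TeV. With $\xi=0.1$ it is $2\times10^{-46}\ {\rm cm^2}$, at 50 TeV. The window thus depends only weakly on the uncomputed coefficient.

### C. Dependence on the pulsar and comparison with direct detection

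The reach of Eq. (21) is not very sensitive to how abruptly the heating ends. Replacing $\tau$ by $2\times10^7$ or $10^8$ yr lowers it to 140 or 85 GeV.

It is much more sensitive to the temperature, since it scales roughly as $t_h/T_f^3$. At the local density the gain over steady feeding disappears for $T_f\gtrsim4\times10^6$ K, while for a very cold star the reach approaches 780 GeV. Later spectral fits of PSR J0437-4715 allow, and in one case prefer, a surface about twice as hot as the benchmark [24]. If they are correct, the local gain requires a colder interval after accretion or a colder recycled pulsar. The thermalization result is unaffected, because $t_{th}$ decreases with temperature.

The LZ limit is $2.2\times10^{-48}\ {\rm cm^2}$ at 40 GeV and about $3\times10^{-47}\ {\rm cm^2}$ at 1 TeV [25]. It is stronger than the local form of Eq. (21) between 10 and 200 GeV. Our limits are stronger than direct detection below a few GeV, for the high-density benchmark, and at the tip of Eq. (22). Applying the high-density result requires a sufficiently cold recycled pulsar in such an environment.

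## VII. Conclusions

The damping of slow DM in a neutron star is determined by the static shifts of the unpaired Fermi surfaces. Charge neutrality forces the lepton Fermi surfaces to shift, so pairing slows thermalization by only about a factor of ten. The scalar ADM constraint therefore holds in superfluid and superconducting nucleonic cores without any coupling to leptons. The argument does not cover lepton-free phases such as color-flavor-locked matter.

We have also shown that the capture rate does not limit the rate at which a black hole is fed. A star that stores DM while hot and later cools is destroyed under the condition in Eq. (17). For the same benchmark inputs, this extends the local mass reach by a factor of five beyond steady feeding and improves the high-density limit at 1 TeV by a factor of about 100.

These bounds share the usual assumptions of negligible self-interactions, an undisturbed stellar background, prompt condensation and efficient absorption of the condensate. The extension in mass also depends on the thermal history, and the window above 10 TeV remains an estimate. Better temperature measurements of recycled pulsars would directly sharpen the result.
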